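\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{hyperref}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dist}{dist}
\DeclareMathOperator{\Diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CO}{\mathcal{C}}
\newcommand{\EPS}{\varepsilon}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\bb}{\mathsf{b}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\title[The optimal exponent in Carleson perturbation theory]{The Optimal Averaging Exponent in Carleson Perturbation Theory for Second Order Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^p$ Dirichlet problem on bounded chord arc domains for $L_i=\Div(A_i\nabla\cdot)$, $i=0,1$, when the $L^r$ averages of $A_1-A_0$ over Whitney balls satisfy a Carleson condition. Dindo\v{s}, Nystr\"om and Ulmer showed that solvability passes from $L_0$ to $L_1$ if $r$ is large enough, even when the antisymmetric parts are only in BMO. We determine how large $r$ has to be. For symmetric matrices with eigenvalues in $[1/K,K]$, $K>1$, the large and small norm theorems hold if and only if $r>K$, in every dimension. At the endpoint the right space is $L^{K,1}$. With ellipticity $\lambda_0<1$ and an antisymmetric part of BMO norm at most $\Lambda_0$, the threshold is comparable to $(1+\Lambda_0)/\lambda_0$. If one matrix is H\"older continuous at the Whitney scale, then $r=1$ is enough and is optimal. As an application we solve the Dirichlet problem on Lipschitz domains under a Carleson condition on the $L^1$ mean oscillation of the coefficients.
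\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L_0=\Div(A_0\nabla\cdot)$ and $L_1=\Div(A_1\nabla\cdot)$ be elliptic operators in $\Omega\subset\R^n$, with elliptic measures $\omega_0$ and $\omega_1$. The $L^{p'}$ Dirichlet problem for $L_i$ is solvable exactly when $\omega_i$ lies in the reverse H\"older class $B_p(d\sigma)$. Perturbation theory asks how small $\EPS:=A_1-A_0$ must be for this property to pass from $L_0$ to $L_1$. Write $\delta(Z)=\Dist(Z,\partial\Omega)$, $B(Z)=B(Z,\delta(Z)/2)$ and
\begin{equation}\label{eq:beta}
\beta_r(Z):=\Big(\fint_{B(Z)}|\EPS|^r\Big)^{1/r},\qquad d\mu_r(Z):=\frac{\beta_r(Z)^2}{\delta(Z)}\,dZ .
\end{equation}
There are two kinds of statement, and both get stronger as $r$ decreases.
\begin{itemize}
\item[(L$_r$)] If $\mu_r$ is a Carleson measure and $\omega_0\in A_\infty(d\sigma)$, then $\omega_1\in A_\infty(d\sigma)$.
\item[(S$_r$)] If $\omega_0\in B_p(d\sigma)$ and $\mu_r$ has small Carleson norm, then $\omega_1\in B_p(d\sigma)$.
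\end{itemize}
For $r=\infty$ in the unit ball, the second kind originates with Dahlberg \cite{D}, and the first is due to Fefferman, Kenig and Pipher \cite{FKP}. Extensions to rougher domains, also with $r=\infty$, are in \cite{MPT,CHM,CHMT,AHMT,FP}.

A large finite $r$ appears in \cite[Proposition 2.22]{FKP}. Finite exponents are indispensable for the unbounded matrices of Li and Pipher \cite{LP}, which satisfy
\begin{equation}\label{eq:ell}
\lambda_0|\xi|^2\le A(X)\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2\qquad(\xi\in\R^n,\ \text{a.e. }X\in\Omega)
\end{equation}
and have an antisymmetric part $A^a$ with
\begin{equation}\label{eq:bmo}
\sup_{Q\subset\Omega\text{ cube}}\fint_Q|A^a-(A^a)_Q|\le\Lambda_0 .
\end{equation}
For such matrices on bounded chord arc domains, Dindo\v{s}, Nystr\"om and Ulmer \cite{DNU} proved (L$_r$) and (S$_r$) with some large $r=r(n,\lambda_0,\Lambda_0)$. Feneuil \cite{F} then proved (L$_2$) for bounded matrices on 1-sided chord arc domains, provided $\delta|\nabla A_i|$ is bounded for one $i$. He asked whether $r=2$ is allowed in general, and suggested that it may not be.

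In this paper we find the range of $r$. Throughout, either $n\ge3$, or $n=2$ and the matrices are bounded.

\begin{defin}\label{def:adm}
Let $A$ satisfy \eqref{eq:ell} and \eqref{eq:bmo}. A finite exponent $r$ is \emph{admissible} for $A$ in each of the following cases.
\begin{enumerate}
\item[(i)] $r\ge C_n(1+\Lambda_0)/\lambda_0$, where $C_n$ is the dimensional constant fixed in Section \ref{S:Meyers}.
\item[(ii)] $r>K\ge1$, and
\begin{equation}\label{eq:dist}
|\xi|^2+|A(X)\xi|^2\le(K+K^{-1})\,A(X)\xi\cdot\xi\qquad(\xi\in\R^n,\ \text{a.e. }X).
\end{equation}
\item[(iii)] $r\ge1$, and $|A(Y)-A(Z)|\le C(|Y-Z|/\delta(Z))^\theta$ for some $C,\theta>0$ and all $Z\in\Omega$, $Y\in B(Z)$.
\end{enumerate}
\end{defin}

For a symmetric matrix, \eqref{eq:dist} is \eqref{eq:ell} with $K=1/\lambda_0$. In our two perturbation theorems the exponent is dictated by the better of the two matrices.

\begin{thm}\label{thm:big}
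Let $\Omega$ be a bounded chord arc domain, let $A_0,A_1$ satisfy \eqref{eq:ell} and \eqref{eq:bmo}, and let $r$ be admissible for at least one of them. If $\mu_r$ is a Carleson measure and $\omega_0\in A_\infty(d\sigma)$, then $\omega_1\in A_\infty(d\sigma)$.
\end{thm}

\begin{thm}\label{thm:small}
Let $\Omega,A_0,A_1,r$ be as in Theorem \ref{thm:big}, and let $\omega_0\in B_p(d\sigma)$, $1<p<\infty$. There is $\gamma>0$ such that $\|\mu_r\|_\CO\le\gamma$ implies $\omega_1\in B_p(d\sigma)$. It depends only on $p$, $[\omega_0]_{B_p}$ and the structural constants listed in Section \ref{S:Prelim}.
\end{thm}

The ranges in (ii) and (iii) are exact, and the range in (i) is exact up to the value of $C_n$. This follows from the next theorem.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, $0<\lambda_0<1$, $\Lambda_0\ge0$ and
\[0<r\le\lambda_0^{-1}\max\{1,\Lambda_0/36\}.\]
Let $\Omega\subset\R^n_+$ be a bounded smooth domain containing $(-1,2)^{n-1}\times(0,2)$. There is a bounded matrix $A_0$ satisfying \eqref{eq:ell} and \eqref{eq:bmo}, with $C^{-1}\sigma\le\omega_0\le C\sigma$, that has the following property. For each $\gamma>0$ there is a bounded $A_1$ satisfying \eqref{eq:ell} and \eqref{eq:bmo} such that $\|\mu_r\|_\CO\le\gamma$, while $\omega_1$ and $\sigma$ are mutually singular on $(0,1)^{n-1}\times\{0\}$.

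If $\Lambda_0=0$, both matrices are symmetric. If $r<1$, one can take $A_0=I$ and $A_1$ scalar.
\end{thm}

\begin{cor}
Let $n\ge2$ and $K>1$. Each of \textup{(L$_r$)} and \textup{(S$_r$)} holds for all bounded chord arc domains and all symmetric matrices with eigenvalues in $[1/K,K]$ if and only if $r>K$.
\end{cor}

So in this class the answer to Feneuil's question is yes for $K<2$ and no for $K\ge2$. The endpoint can be settled as well. Let $\beta_{K,s}(Z)$ be the norm of $\EPS$ in the Lorentz space $L^{K,s}$ of $B(Z)$ with normalized measure.

\begin{thm}\label{thm:end}
Let $K>1$. If one of $A_0,A_1$ satisfies \eqref{eq:dist}, then Theorems \ref{thm:big} and \ref{thm:small} hold with $\beta_{K,1}$ in place of $\beta_r$. For every $s>1$, Theorem \ref{thm:sharp} with $\lambda_0=1/K$ and $\Lambda_0=0$ holds with $\beta_{K,s}$ in place of $\beta_r$.
\end{thm}

We do not determine the exact threshold for the full class \eqref{eq:ell}, \eqref{eq:bmo} when $\Lambda_0>0$.

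As in \cite{DNU}, perturbation results apply to the operators of Kenig--Pipher \cite{KP} and Dindo\v{s}--Petermichl--Pipher \cite{DPP}. Put
\[\alpha_1(Z):=\fint_{B(Z)}|A-(A)_{B(Z)}|.\]
The next theorem was proved in \cite{DNU} with the $L^r$ oscillation for large $r$. Its first part was proved in \cite{F} with the $L^2$ oscillation, for bounded matrices.

\begin{thm}\label{thm:app}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy \eqref{eq:ell} and \eqref{eq:bmo}. If $\alpha_1^2\delta^{-1}dZ$ is a Carleson measure, then the elliptic measure of $\Div(A\nabla\cdot)$ is in $A_\infty(d\sigma)$. Given $1<p<\infty$, the $L^p$ Dirichlet problem is solvable if the Lipschitz constant of $\Omega$ is small enough and the Carleson norm is small enough. The latter smallness may depend on $\Omega$.
\end{thm}

The argument of \cite{DNU} needs gradients of solutions to be in $L^{2r/(r-2)}$. In the symmetric case this forces $r>2K$, by Meyers' example \cite{M}. Our positive results rest on a local bilinear estimate (Lemma \ref{lem:local}) that needs only $L^{2r/(r-1)}$, and needs it for only one of the operators.

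Case (ii) also uses the sharp Meyers exponent $2K/(K-1)$, for which we claim no credit. In the plane it comes from Astala's theorem \cite{A,LN}. In higher dimensions Iwaniec and Sbordone \cite{IS} reduced it to a version of Iwaniec's conjecture on the Beurling--Ahlfors transform. The planar conjecture was recently proved in \cite{AAB}, where the extension to all dimensions is announced. We include a proof of what we need.

For Theorem \ref{thm:sharp} we hide a singularity of Meyers type inside a neutral inclusion, a notion from the theory of composites. A very small change of the inclusion then has a comparatively large effect on the Poisson kernel. These effects are multiplied over many scales, in the tradition of the examples in \cite{CFK,FKP}, and singularity is detected by Hellinger integrals as in Kakutani's theorem.

Section \ref{S:Prelim} collects background. Section \ref{S:Big} derives Theorem \ref{thm:big} from two lemmas, which are proved in Sections \ref{S:Meyers} and \ref{S:Local}. Theorems \ref{thm:small}, \ref{thm:sharp}, \ref{thm:end} and \ref{thm:app} occupy Sections \ref{S:Small}--\ref{S:App}.

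\section{Preliminaries}\label{S:Prelim}

Implicit constants may depend on the \emph{structural constants}. These are $n,r,\lambda_0,\Lambda_0$, the domain $\Omega$ with a fixed pole $X_0$, the constants in Definition \ref{def:adm}, and, if $n=2$, a bound for the matrices. Matrices carry the operator norm.

\subsection{Chord arc domains and Carleson measures}
A \emph{chord arc domain} satisfies the interior and exterior corkscrew conditions and the Harnack chain condition, and its surface measure $\sigma$ is Ahlfors regular. For $\Delta=\Delta(x,\rho)=B(x,\rho)\cap\partial\Omega$ let $T(\Delta)=B(x,\rho)\cap\Omega$, and put $\|\mu\|_\CO=\sup_\Delta\mu(T(\Delta))/\sigma(\Delta)$. We write
\begin{gather*}
\Gamma(x)=\{Y\in\Omega:|Y-x|<2\delta(Y)\},\qquad Nh(x)=\sup_{\Gamma(x)}|h|,\\
\Delta_Y=\{x\in\partial\Omega:Y\in\Gamma(x)\},\qquad D_Y=B(Y,\delta(Y)/100).
\end{gather*}
For a doubling measure $m$ on $\partial\Omega$, let $M_m$ be its maximal operator. Carleson's inequality states that if $\nu(T(\Delta))\le c\,m(\Delta)$ for all $\Delta$, then $\int|h|\,d\nu\lesssim c\int Nh\,dm$.

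A measure $k\,d\sigma$ is in $B_p(d\sigma)$ if $(\fint_\Delta k^pd\sigma)^{1/p}\le C\fint_\Delta k\,d\sigma$ for all $\Delta$. The best $C$ is denoted $[\,\cdot\,]_{B_p}$, and $A_\infty=\bigcup_{p>1}B_p$.

\subsection{Solutions and elliptic measure}
The facts in this subsection and the next are from \cite{LP}; see also \cite[Section 2]{DNU}. For bounded matrices they are classical \cite{K}. They apply to $L$ and to $L^*=\Div(A^T\nabla\cdot)$.

The form $\mathcal B(u,\varphi)=\int A\nabla u\cdot\nabla\varphi$ extends boundedly to $W^{1,2}\times W^{1,2}_0$ and is coercive on $W_0^{1,2}$, both on $\Omega$ and on balls. It is unchanged when a constant antisymmetric matrix is added to $A$. Lipschitz data give solutions in $W^{1,2}(\Omega)\cap C(\overline\Omega)$, and the maximum principle holds. Solutions satisfy the inequalities of Caccioppoli, Moser and Harnack, and the boundary H\"older estimate. The comparison principle holds: if two positive solutions in $T(2\Delta)$ vanish on $2\Delta$, then their quotient on $T(\Delta)$ is comparable to its value at a corkscrew point.

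The measure $\omega=\omega^{X_0}$ is doubling, and the solution $u$ with data $f$ satisfies $Nu\lesssim M_\omega f$. The $L^{p'}$ Dirichlet problem is \emph{solvable} if $\|Nu\|_{L^{p'}(\sigma)}\le C\|f\|_{L^{p'}(\sigma)}$ for continuous $f$. This is equivalent to $\omega\in B_p(d\sigma)$. Put $\bar\omega^X=\fint_{D_X}\omega^Z\,dZ\approx\omega^X$. If $X$ is a corkscrew point of $\Delta$, then
\begin{equation}\label{eq:pole}
\bar\omega^X(E)\approx\omega(E)/\omega(\Delta),\qquad E\subset\Delta .
\end{equation}

\subsection{The Green's function}
Define $g_X\in W^{1,2}_0(\Omega)$ by $\mathcal B(\varphi,g_X)=\fint_{D_X}\varphi$ for $\varphi\in W_0^{1,2}(\Omega)$. Thus $g_X(Y)=\fint_{D_X}G(Z,Y)\,dZ$. It is positive, continuous on $\overline\Omega$, and zero on $\partial\Omega$. The pointwise bounds for $G$, the boundary H\"older estimate, and the comparison of $G$ with $\omega$ give, for some $\vartheta>0$,
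\begin{gather}
g_X\approx\delta(X)^{2-n}\ \text{ on }B(X),\qquad
g_X(Y)\lesssim\frac{\delta(X)^\vartheta}{(|X-Y|+\delta(X))^{n-2+\vartheta}},\label{eq:G1}\\
g_{X_0}(Y)\approx\delta(Y)^{2-n}\omega(\Delta_Y).\label{eq:G2}
\end{gather}

\begin{lemma}\label{lem:green}
Let $X\in\Gamma(x)$, $g=g_X$, $Y\in\Omega$ and $R=|Y-x|+\delta(X)$. Then $g\approx g(Y)$ on $4D_Y$, and
\begin{gather}
\Big(\fint_{4D_Y}|\nabla g|^2\Big)^{1/2}+\delta(Y)\|L^*g\|_{L^\infty(4D_Y)}\lesssim\frac{g(Y)}{\delta(Y)},\label{eq:G3}\\
g(Y)\lesssim\Big(\frac{\delta(X)}R\Big)^\vartheta\,\frac{\delta(Y)^{2-n}\omega(\Delta_Y)}{\omega(\Delta(x,R))}.\label{eq:G4}
\end{gather}
\end{lemma}

\begin{proof}
If $16D_Y$ misses $D_X$, the first two claims follow from the inequalities of Harnack and Caccioppoli. Otherwise $4D_Y\subset B(X)$, and they follow from \eqref{eq:G1} and $\int|\nabla g|^2\lesssim\fint_{D_X}g$.

If $\delta(Y)\gtrsim R$, then \eqref{eq:G4} follows from \eqref{eq:G1} and doubling. If $\delta(Y)\ll R$, let $y\in\partial\Omega$ be nearest to $Y$. Then $|X-y|\gtrsim R$, so $g$ and $g_{X_0}$ are both adjoint solutions in $T(\Delta(y,2cR))$ for a small $c$. By the comparison principle, $g/g_{X_0}$ at $Y$ is comparable to its value at a corkscrew point of $\Delta(y,cR)$. The first case applies at that point, and \eqref{eq:G2} gives \eqref{eq:G4}.
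\end{proof}

\section{Proof of Theorem \ref{thm:big}}\label{S:Big}

Let $2<q\le\infty$. We say that $A$ has property $(M_q)$ if
\[\Big(\fint_B|\nabla h|^q\Big)^{1/q}\lesssim\Big(\fint_{2B}|\nabla h|^2\Big)^{1/2}+\rho\|f\|_{L^\infty(2B)}\]
for every ball $B$ of radius $\rho$ with $4B\subset\Omega$, and every $h\in W^{1,2}(2B)$ that solves $Lh=f$ or $L^*h=f$. We use two lemmas.

\begin{lemma}\label{lem:meyers}
If $r$ is admissible for $A$, then $A$ has property $(M_{2r'})$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $1\le r<\infty$, and suppose that $A_0$ or $A_1$ has property $(M_{2r'})$. Let $D$ be a ball of radius $\rho$ with $4D\Subset\Omega$ and $\beta:=(\fint_{4D}|\EPS|^r)^{1/r}\le b_0$. If $u,g\in W^{1,2}(4D)$ and $L_1u=0$, then
\[\fint_D|\EPS||\nabla u||\nabla g|\lesssim_{b_0}\beta\Big(\fint_{4D}|\nabla u|^2\Big)^{1/2}\Big[\Big(\fint_{4D}|\nabla g|^2\Big)^{1/2}+\rho\|L_0^*g\|_{L^\infty(4D)}\Big].\]
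\end{lemma}

In the rest of this section $g_X$ and $\omega$ belong to $L_0$. Constants may also depend on the $A_\infty$ constants of $\omega$ and on an upper bound for $\|\mu_r\|_\CO$. Since $4D_Y\subset B(Z)$ for $Z\in D_Y$,
\begin{equation}\label{eq:betabd}
\Big(\fint_{4D_Y}|\EPS|^r\Big)^{1/r}\lesssim\inf_{D_Y}\beta_r\lesssim\|\mu_r\|_\CO^{1/2}.
\end{equation}
So Lemma \ref{lem:local} applies uniformly to the balls $D_Y$. For continuous $h\ge0$ put
\[\mathcal Gh(X):=\int_\Omega g_X\,h\,\frac{\beta_r^2}{\delta^2}\,dY .\]

\begin{prop}\label{prop:pot}
If $X\in\Gamma(x)$, then $\mathcal Gh(X)\lesssim\|\mu_r\|_\CO\,M_\omega(Nh)(x)$.
\end{prop}

\begin{proof}
Let $k=d\omega/d\sigma$ and $d\nu(Y)=\delta(Y)^{1-n}\omega(\Delta_Y)\,d\mu_r(Y)$. For $Y\in T(\Delta)$ we have $\Delta_Y\subset3\Delta$. Carleson's inequality for $\sigma$, the maximal theorem and the reverse H\"older inequality for $k$ give
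\[\nu(T(\Delta))\lesssim\|\mu_r\|_\CO\int_{3\Delta}M_\sigma(k1_{3\Delta})\,d\sigma\lesssim\|\mu_r\|_\CO\,\omega(\Delta).\]
Let $\Delta_j=\Delta(x,2^j\delta(X))$. By \eqref{eq:G4} and Carleson's inequality for $\omega$,
\[\mathcal Gh(X)\lesssim\sum_{j\ge0}\frac{2^{-j\vartheta}}{\omega(\Delta_j)}\int_{T(\Delta_j)}h\,d\nu\lesssim\|\mu_r\|_\CO\sum_{j\ge0}2^{-j\vartheta}\fint_{3\Delta_j}Nh\,d\omega .\qedhere\]
\end{proof}

The next step integrates the energy of an $L_1$ solution against the Green's function of $L_0$, as in \cite{CHMT,FP,F}. We apply this to a convex function of a positive solution.

\begin{prop}\label{prop:convex}
Let $\Phi(t)=-\log t$, or $\Phi(t)=t^s$ with $s>1$. Let $f>0$ be Lipschitz on $\partial\Omega$. Let $u$ be the $L_1$ solution with data $f$, and $v_0$ the $L_0$ solution with data $\Phi(f)$. Then for all $X\in\Omega$
\[\fint_{D_X}\big(\Phi(u)-v_0\big)\le C_\Phi\,\mathcal G\Big[\frac{\Phi'(u)^2}{\Phi''(u)}\Big](X).\]
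\end{prop}

\begin{proof}
Let $g=g_X$ and $v=\Phi(u)$. Since $v-v_0\in W_0^{1,2}(\Omega)$, the left side equals $\mathcal B_0(v-v_0,g)=\mathcal B_0(v,g)$. The functions $g_\tau=(g-\tau)_+$ have compact support and tend to $g$ in $W^{1,2}_0$ as $\tau\downarrow0$. By case (i) of Lemma \ref{lem:meyers} and the John--Nirenberg inequality, $A_i\nabla u\in L^2_{\rm loc}$. Testing $L_1u=0$ with $\Phi'(u)g_\tau$ gives
\[\mathcal B_0(v,g_\tau)=-\int\Phi''(u)g_\tau\,A_1\nabla u\cdot\nabla u-\int\Phi'(u)\,\EPS\nabla u\cdot\nabla g_\tau .\]
Hence $\mathcal B_0(v,g)\le-\lambda_0I+J$, where
\[I=\int_\Omega\Phi''(u)g|\nabla u|^2<\infty,\qquad J=\int_\Omega|\Phi'(u)||\EPS||\nabla u||\nabla g|.\]
By Fubini's theorem, $\int_\Omega F\approx\int_\Omega(\fint_{jD_Y}F)\,dY$ for $F\ge0$ and $j=1,4$. On $4D_Y$ the functions $|\Phi'(u)|$, $\Phi''(u)$ and $g$ are comparable to their values at $Y$. So Lemma \ref{lem:local}, \eqref{eq:G3} and \eqref{eq:betabd} give
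\begin{align*}
J&\lesssim\int_\Omega\frac{|\Phi'(u)|}{\Phi''(u)^{1/2}}\,\frac{\beta_r\,g^{1/2}}{\delta}\Big(\fint_{4D_Y}\Phi''(u)g|\nabla u|^2\Big)^{1/2}dY\\
&\lesssim I^{1/2}\,\mathcal G\big[\Phi'(u)^2/\Phi''(u)\big](X)^{1/2}.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Take $\Phi=-\log$, so that $(\Phi')^2/\Phi''=1$. The two propositions and Jensen's inequality give
\[\int\log f\,d\bar\omega_0^X\le\log\int f\,d\bar\omega_1^X+C .\]
(This is the Donsker--Varadhan form of a bound on relative entropy.) By approximation in $L^1(\bar\omega_0^X+\bar\omega_1^X)$ it holds for $f=1+\tau^{-1}1_E$, with $E$ Borel and $\tau>0$. Therefore
\[\bar\omega_1^X(E)\le\tau\quad\Longrightarrow\quad\bar\omega_0^X(E)\le\frac{C+\log2}{\log(1+1/\tau)}.\]
Let $E\subset\Delta$. By \eqref{eq:pole}, $\omega_0(E)/\omega_0(\Delta)$ tends to zero with $\omega_1(E)/\omega_1(\Delta)$, uniformly in $E$ and $\Delta$. So does $\sigma(E)/\sigma(\Delta)$, because $\omega_0\in A_\infty(d\sigma)$. Since $\omega_1$ is doubling, this means that $\omega_1\in A_\infty(d\sigma)$.
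\end{proof}

\section{Proof of Lemma \ref{lem:meyers}}\label{S:Meyers}

In case (iii), subtract from $A$ the value of $A^a$ at the center of $B$. Schauder's estimate then gives $(M_\infty)$. The other two cases use singular integrals.

\subsection{The Hodge reflection}
Let $\mathcal P=\nabla\Delta^{-1}\Div$ be the orthogonal projection of $L^2(\R^n;\R^n)$ onto gradients, and let $\mathcal S=2\mathcal P-I$. Then $\mathcal S$ is an isometry of $L^2$ and $\mathcal S^2=I$.

The norm bound below is the higher dimensional form of the theorem of \cite{AAB}. The proof uses a decomposition of Br\'ezis--Strauss type; compare \cite{BS}, where the weak type norm of $\mathcal P$ is computed. The integration in $t$ is from \cite{BM}.

\begin{lemma}\label{lem:S}
Let $F\in L^2(\R^n;\R^n)$, $a=|F|$ and $b=|\mathcal SF|$. For every $t>0$,
\begin{equation}\label{eq:level}
\int_{\{a+b>t\}}\big(b^2-(t-a)^2\big)\,dX\ge0 .
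\end{equation}
Consequently $\|\mathcal S\|_{L^p\to L^p}\le p-1$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
We may take $t=1$. Minimize $\int(\frac12|\nabla V|^2+|V|-F\cdot V)$ over vector fields $V\in L^1\cap W^{1,2}$. Nash's inequality gives $|\int F\cdot V|\le\frac12\|V\|_1+C_F\|\nabla V\|_2$, so a minimizer $V$ exists. Comparison with $V+s\varphi$, $s\to0$, produces a field $H$ with $|H|\le1$ and
\[\int H\cdot\varphi=\int(F\cdot\varphi-\nabla V:\nabla\varphi),\qquad\varphi\in L^1\cap W^{1,2}.\]
Thus $H=F+\Delta V$ and $V\in W^{2,2}_{\rm loc}$. Comparison with $(1+s)V$ gives $\int H\cdot V=\int|V|$. Hence $H=V/|V|$ a.e.\ on $O=\{V\ne0\}$.

Take $\varphi=V(s^2+|V|^2)^{-1/2}$. Then $\nabla V:\nabla\varphi\ge0$, so $\int|\varphi|\le\int a|\varphi|$. As $|\varphi|\le1$, this also gives $\int|\varphi|\le\|F\|_2^2$. Letting $s\to0$ we get $|O|<\infty$ and $|O|\le\int_Oa$.

The second derivatives of $V$ vanish a.e.\ off $O$, so $H=F$ there. It follows that $H\in L^2$ and $V\in W^{2,2}$. Also $\mathcal SH-\mathcal SF=2\nabla\Div V-\Delta V$ vanishes a.e.\ off $O$. Using the isometry twice,
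\[\int_O(b^2-a^2)=\int_{O^c}(|H|^2-|\mathcal SH|^2)=\int_O(|\mathcal SH|^2-1)\ge-|O|.\]
The function $(b^2-(1-a)^2)1_{\{a+b>1\}}$ is always at least $b^2-(1-a)^2$. It is nonnegative where $a\le1$, in particular off $O$. So its integral is at least $\int_O(b^2-a^2)+\int_O(2a-1)\ge0$. This is \eqref{eq:level}.

For $p>2$ we have
\begin{equation}\label{eq:BM}
\int_0^{a+b}t^{p-3}\big(b^2-(t-a)^2\big)dt=\frac{2\,((p-1)b-a)(a+b)^{p-1}}{p(p-1)(p-2)} .
\end{equation}
If $F\in L^2\cap L^p$, the right side has nonnegative integral by \eqref{eq:level} and Fubini's theorem. Burkholder's inequality \cite{Bu},
\[a^p-(p-1)^pb^p\le p(1-1/p)^{p-1}(a-(p-1)b)(a+b)^{p-1},\]
now gives $\|F\|_p\le(p-1)\|\mathcal SF\|_p$. Replace $F$ by $\mathcal SF$.
\end{proof}

\subsection{Estimates in the whole space}
Scale so that $B$ is the unit ball. We extend $A$ from $2B$ to $\R^n$ and split it as $A=A_{\rm b}+A_{\rm u}$. In case (ii), extend by $I$ and let $A_{\rm u}=0$. In case (i), let $A_{\rm b}$ be the symmetric part, extended by $I$. Normalize $A^a$ to have mean zero on $2B$, and let $A_{\rm u}$ be an antisymmetric extension of it whose BMO norm is at most a dimensional multiple of $\Lambda_0$ \cite{J}.

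We claim that for $2\le p\le2r'$, compactly supported $w\in W^{1,2}$ and $F\in L^2\cap L^p$,
\begin{equation}\label{eq:global}
\Div(A\nabla w)=\Div F\quad\Longrightarrow\quad\|\nabla w\|_p\lesssim\|F\|_p .
\end{equation}
We use a Cayley transform, as in \cite{IS}. By the div-curl lemma \cite{CLMS} and $H^1$--BMO duality, $\mathcal T=\mathcal PA_{\rm u}\mathcal P$ has norm at most $c_n\Lambda_0$ on $L^2$ and on $L^3$. It is skew-adjoint on $L^2$. Let $s=1+2c_n\Lambda_0$ in case (i) and $s=1$ in case (ii). Put
\[F_\pm=(s\pm A_{\rm b})\nabla w,\qquad\mathsf m=(s-A_{\rm b})(s+A_{\rm b})^{-1}.\]
The equation says that $(s+\mathcal T)\nabla w=\mathcal P(F_-+F)$. Since $F_++F_-=2s\nabla w$,
\begin{equation}\label{eq:cayley}
F_+=\mathcal RF_-+F_0,\qquad F_-=\mathsf mF_+,
\end{equation}
where $\mathcal R=2s(s+\mathcal T)^{-1}\mathcal P-I$ and $F_0=2s(s+\mathcal T)^{-1}\mathcal PF$. The operator $\mathcal R$ equals $(s-\mathcal T)(s+\mathcal T)^{-1}$ on gradients and $-I$ on their orthogonal complement, so it is an isometry of $L^2$. By a Neumann series in $L^2\cap L^p$, \eqref{eq:global} follows once $\|\mathsf m\|_\infty<1$ and $\|\mathsf m\|_\infty\|\mathcal R\|_{L^p\to L^p}<1$.

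In case (ii), $\mathcal R=\mathcal S$, and \eqref{eq:dist} says exactly that $|\mathsf m|\le\frac{K-1}{K+1}$. Lemma \ref{lem:S} gives $\|\mathcal R\|_{L^p\to L^p}\le2r'-1=\frac{r+1}{r-1}<\frac{K+1}{K-1}$, as required.

In case (i), the eigenvalues of $A_{\rm b}/s$ lie in $[\lambda_0/s,s/\lambda_0]$. Hence $|\mathsf m|\le\frac{s-\lambda_0}{s+\lambda_0}\le e^{-2\lambda_0/s}$. The norm of $\mathcal R$ on $L^3$ is at most $1+4\|\mathcal P\|_{L^3\to L^3}=:e^{c_n'}$. For $r\ge3$ the Riesz--Thorin theorem gives $\|\mathcal R\|_{L^p\to L^p}\le e^{3c_n'/r}$. We fix $C_n\ge3$ so large that (i) implies $3c_n'/r\le\lambda_0/s$. This proves \eqref{eq:global}.

\subsection{Localization}
Let $Lh=f$ in $2B$, where $h$ has mean zero and $\|\nabla h\|_2+\|f\|_\infty\le1$. Suppose that $\|h\|_{W^{1,p_0}(\rho B)}\lesssim1$ for some $p_0\ge2$ and $1<\rho\le2$. For $\eta\in C_c^\infty(\rho B)$,
\[\Div(A\nabla(\eta h))=\Div(hA\nabla\eta)+(A\nabla h\cdot\nabla\eta+\eta f).\]
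The matrix $A$ is bounded in $L^q(2B)$ for every finite $q$. So the last bracket is bounded in $L^q$ for every $q<p_0$, and it has integral zero. Bogovski\u{\i}'s operator \cite[Section III.3]{G} writes it as the divergence of a field in $W^{1,q}_0(\rho B)$. By Sobolev's inequality,
\begin{equation}\label{eq:boot}
\Div(A\nabla(\eta h))=\Div F,\qquad\|F\|_p\lesssim1\quad\text{if }p<\infty\text{ and }\tfrac1p>\tfrac1{p_0}-\tfrac1n .
\end{equation}
Starting from $p_0=2$, finitely many applications of \eqref{eq:global} and \eqref{eq:boot} on shrinking balls give $\|\nabla h\|_{L^{2r'}(B)}\lesssim1$. The same argument applies to $L^*$, since transposing $A$ transposes $\mathsf m$. \qed

\section{Proof of Lemma \ref{lem:local}}\label{S:Local}

Scale so that $D$ is the unit ball. Constants may depend on $b_0$. We first show that
\begin{equation}\label{eq:square}
\big\||\EPS|^2\big\|_{L^r(3D)}\lesssim\beta .
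\end{equation}
Cover $3D$ by boundedly many cubes $Q\subset4D$ of size comparable to $1$. The function $|\EPS|$ has bounded BMO norm and bounded mean on $Q$. Make a Calder\'on--Zygmund decomposition of it on $Q$ at a fixed height above that mean. The stopping cubes have total measure $\lesssim\beta^r$. The John--Nirenberg inequality on each of them gives constants $t_1,c>0$ with
\[|\{X\in Q:|\EPS|>jt_1\}|\lesssim e^{-cj}\beta^r,\qquad j\ge1 .\]
Now \eqref{eq:square} follows from $|\EPS|^2\le t_1|\EPS|+\sum_{j\ge1}(j+1)^2t_1^2\,1_{\{|\EPS|>jt_1\}}$.

If $A_0$ has property $(M_{2r'})$, put $(A,A',v,v^*)=(A_0,A_1,u,g)$. Otherwise put $(A,A',v,v^*)=(A_1^T,A_0^T,g,u)$. In both cases $A$ has property $(M_{2r'})$, and $E:=A'-A$ satisfies $|E|=|\EPS|$. By homogeneity we may assume that on $4D$
\[\|\nabla v\|_2+\|\Div(A'\nabla v)\|_\infty\le1,\qquad\|\nabla v^*\|_2+\|\Div(A^T\nabla v^*)\|_\infty\le1 .\]
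Let $j\in\{1,2,3\}$. Suppose that on $(j+1)D$ a function $h$ has $\|\nabla h\|_2\lesssim1$, and that $|\Div(A\nabla h)|\lesssim1$ or $|\Div(A^T\nabla h)|\lesssim1$. Property $(M_{2r'})$ and a covering bound $|\nabla h|^2$ in $L^{r'}(jD)$. By \eqref{eq:square},
\begin{equation}\label{eq:weighted}
\int_{jD}\big(|\EPS|+|\EPS|^2\big)|\nabla h|^2\lesssim\beta .
\end{equation}
This is our only use of $(M_{2r'})$. It applies to $v^*$ but not to $v$, so we split $v$.

Let $w\in W_0^{1,2}(4D)$ solve $\Div(A\nabla w)=-\Div(1_{3D}E\nabla v)$, and put $h=v-w$. By case (i) of Lemma \ref{lem:meyers} for $A'$ and the John--Nirenberg inequality, $\|E\nabla v\|_{L^2(3D)}\lesssim1$. Hence $\|\nabla h\|_2\lesssim1$. In $3D$ we have $\Div(A\nabla h)=\Div(A'\nabla v)$, so \eqref{eq:weighted} holds for $h$ with $j=2$. We claim that
\begin{equation}\label{eq:w}
\|\nabla w\|_{L^2(D)}\lesssim\beta^{1/2}.
\end{equation}

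Let $\phi\in W_0^{1,2}(4D)$ solve $-\Div(A^T\nabla\phi)=\operatorname{sgn}w$. By \eqref{eq:weighted} for $\phi$ with $j=3$,
\[\int_{4D}|w|=-\int_{3D}E\nabla v\cdot\nabla\phi\le\|\nabla v\|_2\Big(\int_{3D}|\EPS|^2|\nabla\phi|^2\Big)^{1/2}\lesssim\beta^{1/2}.\]
In $3D$ the function $w$ also satisfies $\Div(A'\nabla w)=-\Div(E\nabla h)$. Let $z\in W_0^{1,2}(2D)$ solve this equation in $2D$. Then $\|\nabla z\|_2\lesssim\|E\nabla h\|_{L^2(2D)}\lesssim\beta^{1/2}$. So $w-z$ solves the homogeneous equation for $A'$ in $2D$, and its $L^1$ norm is $\lesssim\beta^{1/2}$. The inequalities of Moser and Caccioppoli give $\|\nabla(w-z)\|_{L^2(D)}\lesssim\beta^{1/2}$. This proves \eqref{eq:w}.

Finally, by \eqref{eq:weighted} and \eqref{eq:w},
\begin{align*}
\int_D|\EPS||\nabla v^*||\nabla v|&\le\Big(\int_D|\EPS||\nabla v^*|^2\Big)^{1/2}\Big(\int_D|\EPS||\nabla h|^2\Big)^{1/2}\\
&\quad+\Big(\int_D|\EPS|^2|\nabla v^*|^2\Big)^{1/2}\|\nabla w\|_{L^2(D)}\lesssim\beta .
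\end{align*}
This proves the lemma. \qed

\section{Proof of Theorem \ref{thm:small}}\label{S:Small}

Assume that $\|\mu_r\|_\CO\le\gamma\le1$. By Gehring's lemma, $\omega_0\in B_{p_1}(d\sigma)$ for some $p_1>p$. H\"older's inequality then gives $M_{\omega_0}h\lesssim M_\sigma(|h|^{p_1'})^{1/p_1'}$. Fix $q\in(p_1',p')$, so that $M_{\omega_0}$ is bounded on $L^q(\sigma)$, and put $s=p'/q>1$.

Let $f>0$ be Lipschitz and let $u$ be the $L_1$ solution with data $f$. For $\Phi(t)=t^s$, the function $(\Phi')^2/\Phi''$ is a multiple of $t^s$. Harnack's inequality and Propositions \ref{prop:pot} and \ref{prop:convex} therefore give
\[N(u^s)\lesssim M_{\omega_0}(f^s)+\gamma M_{\omega_0}(N(u^s)).\]
Take norms in $L^q(\sigma)$, which are finite because $u$ is bounded. For small $\gamma$ the last term is absorbed, and $\|Nu\|_{L^{p'}(\sigma)}\lesssim\|f\|_{L^{p'}(\sigma)}$. The maximum principle extends this to all continuous $f$. Hence $\omega_1\in B_p(d\sigma)$. \qed

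\section{Proof of Theorem \ref{thm:sharp}}\label{S:Sharp}

Since $\beta_r$ increases with $r$, it suffices to treat $r=\lambda_0^{-1}\max\{1,\Lambda_0/36\}>1$ and, for the last assertion, $r<1$. Let $\mathcal E$ be the set of constant matrices that satisfy \eqref{eq:ell} and $|A^a|\le\Lambda_0/2$. It is compact, convex and closed under transposition. It contains every symmetric matrix within $c_0:=1-\lambda_0$ of $I$. All our matrices take values in $\mathcal E$, and so they satisfy \eqref{eq:bmo}.

\subsection{Periodic cells}
Let $\Pi=\T^{n-1}\times(0,\infty)$, where $\T=\R/\mathbb Z$, with points $(x,t)$. Let $\BB$ be the ball with center $(\frac12,\dots,\frac12)$ and radius $\frac14$. A \emph{cell} is a measurable map $a:\Pi\to\mathcal E$ that equals $I$ outside $\BB$. Let $\mathcal H$ be the space of functions with gradient in $L^2(\Pi)$ and zero trace.

The Lax--Milgram lemma provides two kinds of solutions. For $\phi\in C^\infty(\T^{n-1})$, let $U^a_\phi$ be the finite energy solution of $\Div(a\nabla U)=0$ with trace $\phi$. It satisfies $|U_\phi^a|\le\|\phi\|_\infty$. Let $W^a$ be the solution of $\Div(a^T\nabla W)=0$ with $W^a-t\in\mathcal H$. Fourier expansion in $t>1$ shows that $U_\phi^a$ and $W^a-t$ are bounded and that their gradients decay exponentially. So $W^a>0$, and
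\[P^a:=\partial_tW^a(\cdot,0)\]
is smooth and positive with integral $1$. Put
\[\mathfrak h(a):=1-\int_{\T^{n-1}}\sqrt{P^a}=\frac12\int_{\T^{n-1}}\big(\sqrt{P^a}-1\big)^2 .\]
We call $a$ \emph{neutral} if $W^a=t$ outside $\BB$. In that case $P^a=1$.

\begin{prop}\label{prop:cell}
For every $M>0$ there are a neutral cell $a$ and a cell $a'$ with $\mathfrak h(a')\ge M\|a'-a\|_{L^r}^2>0$. If $r<1$, we can take $a=I$ and $a'$ scalar.
\end{prop}

We need two lemmas. Let $\bb\subset\frac14\BB$ be a ball concentric with $\BB$. Let $\mathcal F$ be the set of cells that, outside $\overline\bb$, are symmetric and satisfy $|\nabla a|\le1$.

\begin{lemma}\label{lem:neutral}
There is $\eta_0=\eta_0(n,\lambda_0)>0$ with the following property. Let $a_*$ be a cell equal to $I$ outside $\bb$. Suppose that $\Div(a_*^T\nabla w)=0$ in $\BB$ and $\|w-t\|_{L^2(\BB)}\le\eta_0$. Then there is a neutral cell $a\in\mathcal F$ with $a=a_*$ and $W^a=w$ in $\frac12\BB$.
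\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\BB)$ equal to $1$ near $\frac12\overline\BB$, and let $\mathsf A=\BB\setminus\frac12\overline\BB$. The function $z=w-t$ is harmonic in $\BB\setminus\overline\bb$. Testing the equation with $\zeta$ gives $\int\nabla\zeta\cdot\nabla z=0$. By interior estimates and Bogovski\u{\i}'s operator, there is $R\in C_c^\infty(\mathsf A;\R^n)$ with $\Div R=\nabla\zeta\cdot\nabla z$ and $\|R\|_{C^1}\lesssim\eta_0$.

On $\mathsf A$ put $E=\nabla(t+\zeta z)$ and $F=-z\nabla\zeta-R$. Then $E+F=e_n+\zeta\nabla z-R$ is divergence free, $F$ has compact support in $\mathsf A$, and $\|E-e_n\|_{C^1}+\|F\|_{C^1}\lesssim\eta_0$. Define $a=a_*$ off $\mathsf A$, and
\[a=I+\frac{F\otimes E+E\otimes F}{|E|^2}-\frac{F\cdot E}{|E|^4}\,E\otimes E\qquad\text{on }\mathsf A .\]
For small $\eta_0$ this is a cell in $\mathcal F$. Since $aE=E+F$ on $\mathsf A$, we have $W^a=t+\zeta z$.
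\end{proof}

If $a_*=I$ outside $\bb$, the energy estimate gives $\|W^{a_*}-t\|_{L^2(\BB)}\lesssim|\bb|^{1/2}$. We now fix $\bb$ so small that this norm is always at most $\eta_0/2$. The second lemma is a uniform Runge approximation, proved by the duality method of Lax and Malgrange.

\begin{lemma}\label{lem:runge}
For each $\eta>0$ there is $C_\eta$ with the following property. If $a\in\mathcal F$, $\Div(a\nabla u)=0$ in $\bb$ and $\|u\|_{W^{1,2}(\bb)}\le1$, then $\|u-U_\phi^a\|_{L^2(\bb)}\le\eta$ for some smooth $\phi$ with $\|\phi\|_\infty\le C_\eta$.
\end{lemma}

\begin{proof}
Suppose that $(a_j,u_j)$ violates this with $C_\eta=j$. By the compactness theorem for $H$-convergence \cite{MT}, there are a subsequence and a bounded elliptic matrix $a$ such that local weak $W^{1,2}$ limits of solutions for $a_j$ are solutions for $a$. We may also assume that $a_j\to a$ uniformly off $\overline\bb$, so that $a$ is symmetric and Lipschitz there and equals $I$ off $\BB$. Along a further subsequence, $u_j$ tends in $L^2(\bb)$ to a solution $u\in W^{1,2}(\bb)$ for $a$. Also $U_\phi^{a_j}\to U_\phi^a$ in $L^2(\bb)$ for each $\phi$. Thus $\|u-U^a_\phi\|_{L^2(\bb)}\ge\eta$ for all smooth $\phi$.

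So some $f\in L^2(\bb)$ is orthogonal to every $U^a_\phi$ but not to $u$. Let $z\in\mathcal H$ solve $-\Div(a^T\nabla z)=f1_\bb$. Green's formula gives
\[\int_{\T^{n-1}}\phi\,\partial_tz(\cdot,0)=\int_\bb fU^a_\phi=0\]
for all $\phi$. The harmonic function $z$ on $\{t<\frac14\}$ thus has zero Cauchy data, and it vanishes. Unique continuation for symmetric Lipschitz coefficients \cite{GL} gives $z=0$ on the connected set $\Pi\setminus\overline\bb$. Hence $z\in W_0^{1,2}(\bb)$ and $\int_\bb fu=\int_\bb a\nabla u\cdot\nabla z=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cell}}
In Steps 1 and 2 we have $r>1$. Write
\[[u,v]:=\big\||\nabla u||\nabla v|\big\|_{L^{r'}(\frac12\bb)}.\]
A \emph{pair} for $A:\bb\to\mathcal E$ consists of $u,v\in W^{1,2}(\bb)$ with $\Div(A\nabla u)=\Div(A^T\nabla v)=0$.

\smallskip\emph{Step 1: a pair with $[u,v]=\infty$.}
Let $(\rho,\theta)$ be polar coordinates in the first two variables of $\R^n$, about the center of $\bb$. It suffices to find a pair with $|\nabla u||\nabla v|\approx\rho^{2\alpha-2}$ and $0<\alpha\le1/r$. We only need to check the equations for $\rho>0$, since $\{\rho=0\}$ has zero capacity.

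If $r=K:=1/\lambda_0$, we use Meyers' example \cite{M}. The matrix $A$ is symmetric, with eigenvalue $K$ in the direction $e_\rho$, eigenvalue $1/K$ in the direction $e_\theta$, and eigenvalue $1$ in the other directions. Take $u=v=\rho^{1/K}\cos\theta$.

If $r=\Lambda_0/(36\lambda_0)$, let $m=\Lambda_0/(2\lambda_0)$ and $A=\lambda_0(I+m\sin\theta\,J)$. Here $Je_\rho=e_\theta$, $Je_\theta=-e_\rho$, and $J$ vanishes in the other directions. The function $u=\rho^\alpha f(\theta)$ is a solution when
\[-f''-\alpha m\cos\theta\,f=\alpha^2f .\]
Let $\ell(\alpha)$ be the second periodic eigenvalue of the operator on the left. It is continuous in $\alpha$, and $\ell(0)=1$. The min-max principle, applied with the restrictions of $\sin3\theta$ to $[0,\pi/3]$ and to $[-\pi/3,0]$, gives $\ell(\alpha)\le9-\alpha m/2$. So $\ell(\alpha)=\alpha^2$ for some $0<\alpha<18/m=1/r$. Let $f$ be an eigenfunction; $f$ and $f'$ have no common zero. Then $v=\rho^\alpha f(\theta+\pi)$ completes the pair.

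\smallskip\emph{Step 2: passing to a neutral cell.}
Let $\mathcal M_H$ be the supremum of $[u,v]$ over all $H$-Lipschitz $A:\bb\to\mathcal E$ and all pairs for $A$ in the unit ball of $W^{1,2}(\bb)$. It is finite by Schauder's estimate. Moreover $\mathcal M_H\to\infty$ as $H\to\infty$. Indeed, mollify the matrix of Step 1 and solve with the boundary values of $u$ and $v$. The solutions converge to $u,v$ in $W^{1,2}(\bb)$, and Fatou's lemma applies.

In this step and the next, all constants are independent of $H$. Cover $\frac12\bb$ by boundedly many translates of $\frac18\bb$ centered in it, and rescale the double of each to $\bb$. This lowers the Lipschitz constant. With Caccioppoli's inequality we get
\begin{equation}\label{eq:MH}
[u,v]\le C_1\mathcal M_H\|u\|_{L^2(\bb)}\|v\|_{L^2(\bb)}
\end{equation}
for every pair for an $H$-Lipschitz matrix.

Choose $A,u,v$ as in the definition of $\mathcal M_H$ with $[u,v]\ge\mathcal M_H/2$. Let $a_*$ equal $A$ on $\bb$ and $I$ elsewhere. Apply Lemma \ref{lem:runge} to $a_*^T$ and $v$, with $\eta=1/(4C_1)$. By \eqref{eq:MH}, we obtain a solution $V$ of $\Div(a_*^T\nabla V)=0$ in $\Pi$ with $|V|\le C_2$ and $[u,V]\ge\mathcal M_H/4$. Let $s_0=\eta_0/(2C_2)$. One of the two functions $w=W^{a_*}$ and $w=W^{a_*}+s_0V$ satisfies $[u,w]\ge s_0\mathcal M_H/8$.

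Lemma \ref{lem:neutral} applies to this $w$. It gives a neutral $a\in\mathcal F$ with $a=A$ and $W^a=w$ on $\bb$. Now apply Lemma \ref{lem:runge} to $a$ and $u$, with $\eta$ a small multiple of $s_0/C_1$. By \eqref{eq:MH} there is $\phi$ with
\begin{equation}\label{eq:large}
\|\phi\|_\infty\lesssim1,\qquad[U_\phi^a,W^a]\ge s_0\mathcal M_H/16 .
\end{equation}

\smallskip\emph{Step 3: the direction of perturbation.}
We claim that for each $M_1>0$ there are a neutral cell $a$, a cell $a+e$ and a smooth $\phi$ with $\|\phi\|_\infty\le1$, such that $U=U^a_\phi$ satisfies
\begin{equation}\label{eq:dir}
\Big|\int e\nabla U\cdot\nabla W^a\Big|\ge M_1\|e\|_{L^r}>0 .
\end{equation}
For $r>1$, start from \eqref{eq:large} and normalize $\phi$. By duality there is a nonzero function $0\le\psi\le1$, supported in $\frac12\bb$, with $\int\psi|\nabla U||\nabla W^a|\gtrsim\mathcal M_H\|\psi\|_{L^r}$. Using reflections, choose a measurable symmetric matrix $S$ with $|S|\le1$ and $S\nabla U\cdot\nabla W^a=|\nabla U||\nabla W^a|$. Put $e_\pm=\psi(I\pm c_0S-a)$. By convexity $a+e_\pm$ are cells. Also $|e_\pm|\lesssim\psi$ and $e_+-e_-=2c_0\psi S$. So one of $e_\pm$ satisfies \eqref{eq:dir} when $H$ is large.

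For $r<1$, take $a=I$ and $\phi=\cos2\pi x_1$, so that $W^a=t$ and $U=e^{-2\pi t}\cos2\pi x_1$. Let $e=c_01_EI$, where $E$ is a small ball concentric with $\BB$. The integral in \eqref{eq:dir} is comparable to $|E|$, while $\|e\|_{L^r}=c_0|E|^{1/r}=o(|E|)$.

\smallskip\emph{Step 4: linearization.}
For $0<s<1$ let $a'=a+se$ and $D_s=W^{a'}-W^a\in\mathcal H$. As $s\to0$, the energy estimate gives $\|\nabla D_s\|_2=O(s)$. Hence $P^{a'}\to1$ uniformly. The field $a^T\nabla D_s+se^T\nabla W^{a'}$ is divergence free and decays exponentially. Its vertical component at $t=0$ is $P^{a'}-1$. Pair it with $\nabla U$ and use $\int a\nabla U\cdot\nabla D_s=0$. This gives
\[\int_{\T^{n-1}}\phi\,(P^{a'}-1)=-s\int e\nabla U\cdot\nabla W^{a}+O(s^2).\]
For small $s$ we conclude that
\[\mathfrak h(a')\ge\tfrac1{18}\|P^{a'}-1\|_2^2\ge\tfrac1{72}M_1^2\|a'-a\|_{L^r}^2 .\]
Since $M_1$ is arbitrary, the proposition follows. \qed

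\subsection{Adding a layer}
Let $Q=(0,1)^{n-1}$, viewed as a subset of $\partial\Omega$, and take $X_0=(\frac12,\dots,\frac12,\frac32)$. For $A:\Omega\to\mathcal E$, write $g_A$ and $\bar\omega_A$ for $g_{X_0}$ and $\bar\omega^{X_0}$. If such matrices converge a.e., then the solutions with fixed Lipschitz data converge in $W^{1,2}$. So the measures $\bar\omega_A$ converge weakly.

Suppose that $A=I$ outside a compact subset of $\Omega$. Then $\bar\omega_A=k_A\,d\sigma$ with $k_A$ smooth and positive, and $k_A=\partial_tg_A$ on $Q$. Given a cell $a$ and a large integer $N$, let $A_N$ equal $a(N\cdot)$ on $Q\times(0,1/N)$ and $A$ elsewhere.

\begin{lemma}\label{lem:layer}
As $N\to\infty$, we have $\int_Q\sqrt{k_{A_N}}\to(1-\mathfrak h(a))\int_Q\sqrt{k_A}$.
\end{lemma}

\begin{proof}
Write $g=g_A$, $g_N=g_{A_N}$, $k=k_A(x)$, $\chi=W^a-t$ and $\Psi=a^T\nabla W^a-e_n$. The function $\chi$ is bounded, $\Div\Psi=0$, and $t\Psi\in L^2(\Pi)$. Choose $t_0$ so that on $Q\times(0,t_0)$ we have $A=I$ and $\nabla g=ke_n+O(t)$. Let $\zeta=\zeta_0(x)\zeta_1(t)$, where $\zeta_0\in C_c^\infty(Q)$, and $\zeta_1\in C_c^\infty([0,t_0))$ equals $1$ near $0$. Put
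\[\tilde g=g+N^{-1}k\zeta\,\chi(N\cdot)\in W_0^{1,2}(\Omega).\]
A direct computation gives $A_N^T\nabla\tilde g=A^T\nabla g+k\zeta\,\Psi(N\cdot)+R_N$, with
\[|R_N|\le C|1-\zeta_0|\,1_{Q\times(0,1/N)}+C_\zeta/N .\]
Here $C$ depends on $A$ and $a$, but not on $\zeta$. For $\varphi\in W_0^{1,2}(\Omega)$, Hardy's inequality in $t$ gives
\[\Big|\int k\zeta\,\Psi(N\cdot)\cdot\nabla\varphi\Big|=\Big|\int\varphi\,\nabla(k\zeta)\cdot\Psi(N\cdot)\Big|\le C_\zeta N^{-3/2}\|\nabla\varphi\|_2 .\]
Since $\Div(A_N^T\nabla g_N)=\Div(A^T\nabla g)$, the energy estimate yields
\[\limsup_{N\to\infty}N^{1/2}\|\nabla(g_N-\tilde g)\|_2\le C\|1-\zeta_0\|_{L^2(Q)}.\]
On $Q\times(0,\frac1{8N})$ we have $|\nabla\tilde g-k(\nabla W^a)(N\cdot)|\le C|1-\zeta_0|+C_\zeta/N$. As $\zeta_0$ is arbitrary,
\begin{equation}\label{eq:strip}
N\int_{Q\times(0,\frac1{8N})}|\nabla g_N-k(\nabla W^a)(N\cdot)|^2\to0 .
\end{equation}

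Let $q$ be a cube of side $1/N$ and center $x_q$, with $3q\subset Q$. The function $g_N-k(x_q)N^{-1}W^a(N\cdot)$ is harmonic in $3q\times(0,\frac1{8N})$ and vanishes at $t=0$. So its normal derivative on $q$ is controlled by the $L^2$ mean of its gradient over that box. Sum over a grid of such cubes, and use \eqref{eq:strip} and the smoothness of $k$. We find that $k_{A_N}-kP^a(N\cdot)\to0$ in $L^2(Q')$ for each cube $Q'\Subset Q$. By periodicity, the lemma holds with $Q'$ in place of $Q$. Finally, $\int_{Q\setminus Q'}\sqrt{k_{A_N}}\le|Q\setminus Q'|^{1/2}$.
\end{proof}

\subsection{The two operators}
For $i=1,2,\dots$ take cells $(a,a')$ from Proposition \ref{prop:cell} with $M=2^i$, and repeat them $\lceil1/\mathfrak h(a')\rceil$ times. This gives a sequence $(a_j,a_j')$ with each $a_j$ neutral and
\[\sum_j\mathfrak h(a_j')=\infty,\qquad\sum_j\|a_j'-a_j\|_{L^r}^2<\infty .\]
Let $A^{(0)}=I$ and $N_0=1$. We obtain $A^{(j)}$ from $A^{(j-1)}$ by adding a layer of the cell $a_j'$ with a large $N=N_j\ge100N_{j-1}$. Write $\bar\omega^{(j)}=k_j\,d\sigma$ for its measure and $\theta_j=\int_Q\sqrt{k_j}$.

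Once $A^{(j)}$ is chosen, the open set $O_j=\{x\in Q:k_j<1\}$ satisfies $\bar\omega^{(j)}(O_j)\le\theta_j$ and $\sigma(Q\setminus O_j)\le\theta_j$. Pick $\varphi_j\in C_c(O_j)$ with $0\le\varphi_j\le1$ and $\int_Q(1-\varphi_j)\,d\sigma\le2\theta_j$. By Lemma \ref{lem:layer} and weak convergence, we can choose each $N_j$ so large that
\[\theta_j\le\big(1-\tfrac12\mathfrak h(a'_j)\big)\theta_{j-1},\qquad\int\varphi_i\,d\bar\omega^{(j)}<2\theta_i\quad(1\le i<j).\]
Then $\theta_j\to0$. The matrices $A^{(j)}$ converge pointwise to a matrix $A'$, and $\int\varphi_i\,d\bar\omega_{A'}\le2\theta_i$ for all $i$. Along a subsequence, $\varphi_i\to0$ a.e.\ for $\bar\omega_{A'}$, and $\varphi_i\to1$ a.e.\ on $Q$ for $\sigma$. So the two measures are mutually singular on $Q$.

The $j$th layer consists of rescaled copies of $\BB$ lying in $\frac1{4N_j}<t<\frac3{4N_j}$. Let $A_0=a_j(N_j\cdot)$ on these balls, for every $j$, and $A_0=I$ elsewhere. Let $W=N_j^{-1}W^{a_j}(N_j\cdot)$ on these balls and $W=t$ elsewhere. The cells $a_j$ are neutral, so $L_0^*W=0$, and the maximum principle gives $t/3\le W\le3t$. The comparison principle now shows that $g_{A_0}\approx\delta$ near $\overline Q$. Near every other boundary point $L_0$ is the Laplacian, and the same estimate holds. By \eqref{eq:G2}, $\omega_0\approx\sigma$.

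Finally, let $A_1=A_0$ on the first $j_0$ layers and $A_1=A'$ elsewhere. Then $A_1=A'$ outside a compact subset of $\Omega$. By the comparison principle and \eqref{eq:G2}, $\omega_1$ is comparable to $\bar\omega_{A'}$, so it is singular on $Q$. If $B(Z)$ meets the $j$th layer, then $\frac1{6N_j}\le\delta(Z)\le\frac3{2N_j}$. In that case it meets no other layer and boundedly many balls, so $\beta_r(Z)\lesssim\|a_j'-a_j\|_{L^r}$. Therefore
\[\|\mu_r\|_\CO\lesssim\sum_{j>j_0}\|a_j'-a_j\|_{L^r}^2 ,\]
and $\|\mu_r\|_\CO\le\gamma$ for large $j_0$. \qed

\section{Proof of Theorem \ref{thm:end}}\label{S:End}

Let $A$ satisfy \eqref{eq:dist}. Put $\kappa=\frac{K-1}{K+1}$ and $p=2K'$, so that $(p-1)\kappa=1$. We first show that $(M_p)$ holds with the $L^{p,\infty}$ norm on the left. In the plane this goes back to \cite{A}.

Let $h$ be normalized as in Section \ref{S:Meyers}. By Lemma \ref{lem:meyers} we may use \eqref{eq:boot} with any $p_0<p$. So $F$ is bounded in $L^2\cap L^{p_1}$ for some $p_1>p$. We take $p_1$ so close to $p$ that $2\le(p-1)p_1'<p$. In \eqref{eq:cayley} for $w=\eta h$, put $a=|\mathcal SF_-|$, $b=|F_-|$ and $e=|F_0|$. Then $|F_+|\le a+e$ and $b\le\kappa(a+e)$. By \eqref{eq:global} and H\"older's inequality, $\int e(a+e)^{p-1}\lesssim1$. For $\tau>0$ let
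\[\Theta_\tau(a,b)=\int_0^{\min(\tau,a+b)}t^{p-3}\big(b^2-(t-a)^2\big)\,dt .\]
Inequality \eqref{eq:level} for the field $\mathcal SF_-$ gives $\int\Theta_\tau(a,b)\,dX\ge0$. Since $0\le\partial_b\Theta_\tau\lesssim(a+b)^{p-1}$,
\[\Theta_\tau(a,b)\le\Theta_\tau(a,\kappa a)+Ce(a+e)^{p-1}.\]
For $b=\kappa a$ the integrand is negative when $t<(1-\kappa)a$ and positive when $(1-\kappa)a<t<(1+\kappa)a$. Its full integral vanishes by \eqref{eq:BM}. So $\Theta_\tau(a,\kappa a)\le0$ always, and $\Theta_\tau(a,\kappa a)\le-c\tau^p$ if $(1-\kappa)a\ge2\tau$. Hence $\tau^p|\{(1-\kappa)a\ge2\tau\}|\lesssim1$. This bounds $F_+$ in $L^{p,\infty}$, and therefore $|\nabla h|^2$ in $L^{K',\infty}(B)$.

Now let $\beta$ in Lemma \ref{lem:local} be the normalized $L^{K,1}$ norm of $\EPS$. The proof of \eqref{eq:square} works for this norm, because it dominates the $L^K$ norm and is comparable to it on indicator functions. H\"older's inequality for $L^{K,1}$ and $L^{K',\infty}$ then gives \eqref{eq:weighted}, and with it the lemma. Estimate \eqref{eq:betabd} holds for this norm too. Sections \ref{S:Big} and \ref{S:Small} use nothing else about $\beta_r$, so the first assertion follows.

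For the second we may assume that $1<s<\infty$. In Section \ref{S:Sharp}, replace $L^r$ and $L^{r'}$ by the dual Banach spaces $L^{K,s}$ and $L^{K',s'}$. Step 1 still holds, since $\rho^{2/K-2}\notin L^{K',s'}(\frac12\bb)$ for $s'<\infty$. The rest of that section uses only the triangle inequality, Fatou's lemma, duality and scaling for these norms. \qed

\section{Operators whose mean oscillation satisfies a Carleson condition}\label{S:App}

We use the following form of the theorems of \cite{KP,DPP}; see \cite[Theorem 7.1]{DNU}. Let $\Omega$ be a bounded Lipschitz domain, and let $\hat A$ be a locally Lipschitz elliptic matrix with BMO antisymmetric part. Suppose that
\begin{equation}\label{eq:KP}
\delta(Z)\sup_{B(Z,\delta(Z)/4)}|\nabla\hat A|^2\,dZ
\end{equation}
is a Carleson measure. Then the elliptic measure of $\hat A$ is in $A_\infty(d\sigma)$. If $1<p<\infty$, and the Carleson norm and the Lipschitz constant are small enough, then the $L^p$ Dirichlet problem is solvable with a uniform bound.

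\begin{proof}[Proof of Theorem \ref{thm:app}]
Let $\varphi\ge0$ be smooth, with support in the unit ball and integral $1$. Put
\[\hat A(Y)=\int A\big(Y-\tfrac{\delta(Y)}{100}X\big)\varphi(X)\,dX .\]
This matrix satisfies \eqref{eq:ell}. If $Y\in B(Z,\delta(Z)/4)$, then $D_Y\subset B(Z)$. Subtracting $(A)_{B(Z)}$ from $A$ and differentiating the kernel, we get
\begin{equation}\label{eq:moll}
|\hat A(Y)-(A)_{B(Z)}|+\delta(Z)|\nabla\hat A(Y)|\lesssim\alpha_1(Z)\lesssim1 .
\end{equation}
So $\hat A$ falls under case (iii) of Definition \ref{def:adm}, and the Carleson norm of \eqref{eq:KP} is $\lesssim\|\alpha_1^2\delta^{-1}dZ\|_\CO$.

Take $A_0=\hat A$ and $A_1=A$. By \eqref{eq:moll}, $\fint_{B(Z,\delta(Z)/4)}|A-\hat A|\lesssim\alpha_1(Z)$. Fubini's theorem and the Cauchy--Schwarz inequality then give
\[\beta_1(Z)\lesssim\fint_{B(Z,3\delta(Z)/4)}\alpha_1,\qquad\|\mu_1\|_\CO\lesssim\|\alpha_1^2\delta^{-1}dZ\|_\CO .\]

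It remains to bound the BMO norm of $\hat A^a$. Let $Q\subset\Omega$ be a cube. If $\Diam Q\le\Dist(Q,\partial\Omega)$, then \eqref{eq:moll} bounds the oscillation of $\hat A$ on $Q$. Otherwise the Whitney cubes that meet $Q$ lie in a fixed dilate of $Q$, and $|A-\hat A|$ has bounded mean on each of them. So $\fint_Q|A-\hat A|\lesssim1$, and \eqref{eq:bmo} for $A$ gives the bound.

The theorem now follows from the result quoted above and Theorems \ref{thm:big} and \ref{thm:small} with $r=1$.
\end{proof}

\end{document}
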